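\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[margin=2.54cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcl}{\mathcal{L}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\mathrm{Re}\,}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}
\numberwithin{prop}{section}

\begin{document}

\begin{center}
{\Large\bfseries A short proof of the sharp decay rates for perturbations\\[3pt] of the critical Ginzburg-Landau front}\\[0.15in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of the theorem of Avery and Scheel that localized complex perturbations of the critical Ginzburg-Landau front decay like $t^{-3/2}$ in amplitude and $t^{-1/2}$ in phase. After division by the front, the linearized equations are diffusions with explicit invariant densities. Nash's energy argument gives their decay rates, and a single contraction gives the nonlinear result. No spectral or resolvent analysis is needed. We require less localization of the phase than the original proof. We also show that our weight on the initial phase is the smallest power for which the theorem holds. In particular, the original statement, which omits this weight, needs a correction.
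\end{abstract}

\section{Introduction}

The Ginzburg-Landau equation $A_t=A_{xx}+A-A|A|^2$, with $A(x,t)\in\C$, is a basic model for the invasion of an unstable state by a pattern. Its slowest monotone front travels with speed $2$. In a frame moving with this speed, the equation reads
\begin{align}
A_t=A_{xx}+2A_x+A-A|A|^2, \label{e: GL}
\end{align}
and the \emph{critical front} is a real equilibrium $q_*$. We use only the following classical facts about it \cite{AW,Gallay}:
\begin{align}
q_*'<0,\qquad \lim_{x\to-\infty}(q_*,q_*')(x)=(1,0),\qquad \lim_{x\to\infty}\frac{q_*(x)}{xe^{-x}}\in(0,\infty). \label{e: front}
\end{align}

Real perturbations of $q_*$ that are sufficiently localized decay at the sharp rate $t^{-3/2}$ \cite{Gallay,FH}. Complex perturbations also excite the phase, which is not damped in the wake. Stability in this case is due to Eckmann and Wayne \cite{EW}, who used a coercive functional, and to Bricmont and Kupiainen \cite{BK}, who used renormalization and obtained rates arbitrarily close to $t^{-1}$ in amplitude and $t^{-1/2}$ in phase. Avery and Scheel \cite{AS} reached the rates $t^{-3/2}$ and $t^{-1/2}$ by a far-field/core analysis of two resolvents near their essential spectra, followed by contour integration. Our purpose is to obtain these rates by integration by parts.

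Fix smooth positive weights $\omega$ and $\rho$ with
\begin{align*}
\omega(x)=\rho(x)=1 \quad (x\le-1),\qquad \omega(x)=e^x,\quad \rho(x)=(1+x^2)^{1/2}\quad (x\ge1).
\end{align*}
In \cite{AS}, $\rho$ and $\rho^{-1}$ are called $\rho_{0,1}$ and $\rho_{0,-1}$. We write $\tau(t)=\min(t,1)$.

\begin{thm}\label{t: main}
There exist positive constants $C$ and $\eps_0$ with the following property. If $r_0,\phi_0$ are real-valued and
\begin{align}
\eps:=\|\omega\rho r_0\|_{L^1}+\|\omega r_0\|_{L^\infty}+\|\rho\phi_0\|_{L^1\cap W^{1,\infty}}\le\eps_0, \label{e: data}
\end{align}
then the solution of \eqref{e: GL} with initial data $(q_*+r_0)e^{i\phi_0}$ is global and has the form $A=(q_*+r)e^{i\phi}$, where for all $t>0$
\begin{align}
\|\rho^{-1}\omega r(t)\|_{L^\infty}+\tau(t)^{1/2}\|\partial_x(\rho^{-1}\omega r(t))\|_{L^\infty}&\le\frac{C\eps}{(1+t)^{3/2}}, \label{e: amplitude}\\
\|\rho\phi(t)\|_{W^{1,\infty}}&\le\frac{C\eps}{(1+t)^{1/2}}. \label{e: phase}
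\end{align}
If $\|\rho^{-1}\omega r_0\|_{W^{1,\infty}}$ is finite and is added to $\eps$ in \eqref{e: amplitude}, then the factor $\tau(t)^{1/2}$ can be omitted.
\end{thm}

The proof in \cite[Section 5]{AS} works with $\omega r$ and $\psi=\omega q_*\phi$, where $\omega q_*$ is comparable to $\rho$. In our notation, it assumes that
\begin{align*}
\|\omega\rho r_0\|_{L^1}+\|\omega r_0\|_{W^{1,1}\cap W^{1,\infty}}+\|\rho^2\phi_0\|_{L^1}+\|\rho\phi_0\|_{W^{1,\infty}}
\end{align*}
is small, and it concludes \eqref{e: amplitude}, without the factor $\tau^{1/2}$, and \eqref{e: phase}. Theorem \ref{t: main} contains this result and needs one power of $\rho$ less on $\phi_0$ in $L^1$.

The statement printed as Theorem 1 in the arXiv version of \cite{AS} differs from ours in three respects. First, it has the weight $\rho^{-1}$ in \eqref{e: phase}, which is a weaker conclusion. Second, it omits $\tau^{1/2}$ in \eqref{e: amplitude} even when $r_0$ is merely bounded. This affects only $t<1$, and it cannot hold there, since letting $t\to0$ would force $r_0$ to be locally Lipschitz. Third, it puts no weight on $\phi_0$ in \eqref{e: data}. Read literally, it is then false for large times as well, by the case $\gamma=0$ of our second result.

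\begin{thm}\label{t: weight}
Let $0\le\gamma<1$ and $C,\eps>0$. There exists $\phi_0\in C_c^\infty(\R)$ with $\|\rho^\gamma\phi_0\|_{L^1\cap W^{1,\infty}}<\eps$ such that the solution of \eqref{e: GL} with initial data $q_*e^{i\phi_0}$ does not satisfy $\|\rho^{-1}\omega r(t)\|_{L^\infty}\le C\eps(1+t)^{-3/2}$ for all $t>0$.
\end{thm}

Thus Theorem \ref{t: main} gives the rates of \cite{AS} under the weakest power weight on $\phi_0$ for which they are true.

\subsection{Preliminaries}

\noindent\textbf{Choice of coordinates and general approach.} We divide by the front and set
\begin{align*}
W=\frac{A}{q_*}=(1+u)e^{i\phi},\qquad u=\frac{r}{q_*},\qquad h=e^xq_*,\qquad \beta=\frac{2h'}{h}=2+\frac{2q_*'}{q_*}.
\end{align*}
The equation for $q_*$ becomes $h''=q_*^2h$, and \eqref{e: GL} becomes $W_t=W_{xx}+\beta W_x+q_*^2W(1-|W|^2)$. In polar coordinates, this is
\begin{align}
u_t&=\mcl_uu+N_1, & \mcl_u&=\partial_{xx}+\beta\partial_x-2q_*^2, & N_1&=-q_*^2(3+u)u^2-(1+u)\phi_x^2, \label{e: u}\\
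\phi_t&=\mcl_\phi\phi+N_2, & \mcl_\phi&=\partial_{xx}+\beta\partial_x, & N_2&=\frac{2u_x\phi_x}{1+u}. \label{e: phi}
\end{align}
Since $h$ grows linearly on the right, both operators resemble the radial Laplacian of $\R^3$ there. On the left, $u$ is damped, while $\phi$ is transported and diffuses in one dimension.

Two observations make this picture quantitative. The flow of $\mcl_\phi$ has explicit invariant densities comparable to $\rho$ and to $\rho^2$, and the drift $\beta$ is decreasing. Together they show that, for the linear flow, $u$, $u_x$ and $\phi_x$ all decay like $t^{-3/4}$ in $L^2(\rho^2dx)$. The nonlinearities are quadratic in exactly these three quantities. They therefore decay like $t^{-3/2}$ in $L^1(\rho^2dx)$, which is integrable in time and is also the rate claimed for $u$.

The tools are classical. Division by a positive solution is the ground state transform. The passage from an interpolation inequality to $L^2$ decay, and then by duality to $L^\infty$ decay, is Nash's \cite{Nash}. Inequality \eqref{e: Strauss} is a form of Strauss's radial lemma \cite{Strauss}, the use of $\beta'<0$ to control derivatives is the idea of Bakry and \'Emery \cite{BE}, and the contraction in a time-weighted norm follows Kato \cite{Kato}. That polar coordinates leave only derivatives of $\phi$ in the nonlinearity is also essential in \cite{AS}.

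The closest work in method is that of An, Henderson and Ryzhik \cite{AHR1,AHR2} and of Patterson \cite{Patterson}, who use weighted Nash inequalities to study front location and convergence rates in real scalar equations. Patterson also combines a half-line Nash inequality with damping behind the front and with a duality argument, as we do for $\mcl_u$. These papers do not involve a phase. Our argument uses that $\mcl_u$ and $\mcl_\phi$ are scalar and of second order, so it does not replace resolvent methods for general systems or nonlocal equations \cite{ACRS,IY}.

\medskip
\noindent\textbf{Outline of the paper.} Section \ref{s: weights} constructs the invariant densities and proves two Nash inequalities. Section \ref{s: linear} derives the linear decay estimates, and Section \ref{s: nonlinear} proves Theorem \ref{t: main}. Section \ref{s: weight}, which is not needed for that proof, proves Theorem \ref{t: weight}.

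\medskip
\noindent\textbf{Function spaces.} We abbreviate $\|\cdot\|_p=\|\cdot\|_{L^p(\R)}$ and use the norms
\begin{align*}
\|f\|_X=\|\rho^2f\|_1+\|\rho f\|_\infty,\qquad \|f\|_Y=\|\rho f\|_2+\|\rho f\|_\infty,\qquad \|f\|_Z=\|\rho f\|_1+\|\rho f\|_\infty.
\end{align*}
By H\"older's inequality and $\inf\rho>0$,
\begin{align}
\|f\|_Y\le 2\|f\|_Z\le C\|f\|_X,\qquad \|fg\|_X\le C\|f\|_Y\|g\|_Y. \label{e: product}
\end{align}

\noindent\textbf{Additional notation.} Positive constants $c$ and $C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. Integrals without limits are over $\R$.

\section{Weighted estimates}\label{s: weights}

We first collect the properties of the front that drive the proof. Define
\begin{align*}
\nu(x)=h(x)^2\int_x^\infty\frac{dy}{h(y)^2},\qquad \mu=\nu+h^2.
\end{align*}

\begin{lemma}\label{l: front}
We have $\beta'<0$, $\nu\asymp\rho$ and $\mu\asymp\rho^2$. The functions $q_*$, $\beta$ and $1/\mu$ are bounded together with all their derivatives. For $m=\nu$ and for $m=\mu$,
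\begin{align}
m\,\mcl_\phi f=(mf_x)_x+f_x. \label{e: divergence}
\end{align}
\end{lemma}

\begin{proof}
The function $h$ is strictly convex and $h,h'\to0$ at $-\infty$, so $h'>0$. Since also $q_*'<0$, we have $0<\beta<2$. The function $(h')^2-q_*^2h^2$ vanishes at $-\infty$ and has derivative $-2q_*q_*'h^2>0$, so it is positive. Hence $\beta'=2q_*^2-2(h'/h)^2<0$.

By \eqref{e: front}, $h\asymp e^x$ for $x\le0$ and $h\asymp1+x$ for $x\ge0$. This gives $\nu\asymp\rho$ and $\mu\asymp\rho^2$. Both $\nu$ and $\mu$ solve $m'=\beta m-1$, which is \eqref{e: divergence}. The bounds on derivatives follow inductively from $q_*'=(\beta/2-1)q_*$, $\beta'=2q_*^2-\beta^2/2$ and $(1/\mu)'=1/\mu^2-\beta/\mu$.
\end{proof}

The next lemma contains a Nash inequality with the exponents of dimension one, for the phase, and another with the exponents of dimension three, for the amplitude.

\begin{lemma}\label{l: Nash}
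There exists $C>0$ such that for all real, rapidly decaying $f\in C^1(\R)$ with $\rho f_x\in L^2$,
\begin{align}
\|\rho f\|_\infty^2&\le C\|\rho f\|_2\|\rho f_x\|_2, \label{e: Strauss}\\
\|\rho f\|_2^{6}&\le C\|\rho f\|_1^4\,\|\rho f_x\|_2^2, \label{e: Nash 1}\\
\|\rho f\|_2^{10/3}&\le C\|\rho^2f\|_1^{4/3}\left(\|\rho f_x\|_2^2+\|\rho q_*f\|_2^2\right). \label{e: Nash 3}
\end{align}
\end{lemma}

\begin{proof}
Since $\rho(x)\le C\rho(y)$ for $x\le y$, we have $\rho(x)^2f(x)^2\le C\int_x^\infty\rho^2|ff_x|$, which gives \eqref{e: Strauss}. Inserting \eqref{e: Strauss} into $\|\rho f\|_2^2\le\|\rho f\|_1\|\rho f\|_\infty$ gives \eqref{e: Nash 1}.

Let $D=\|\rho f_x\|_2+\|\rho q_*f\|_2$. We have $q_*\ge q_*(0)>0$ on the left half-line, and $\int_0^\infty f^2=-2\int_0^\infty xff_x$ on the right. Hence $\|f\|_2\le CD$. We write $\rho^2f^2=|\rho f|^{2/3}|\rho^2f|^{2/3}|f|^{2/3}$ and use H\"older's inequality and \eqref{e: Strauss} to find
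\begin{align*}
\|\rho f\|_2^2\le\|\rho f\|_\infty^{2/3}\|\rho^2f\|_1^{2/3}\|f\|_2^{2/3}\le C\|\rho f\|_2^{1/3}\|\rho^2f\|_1^{2/3}D.
\end{align*}
This is \eqref{e: Nash 3}.
\end{proof}

\section{Linear estimates}\label{s: linear}

\subsection{Small time estimates and dissipation}

We use the following standard fact \cite[Chapters 1, 2 and 9]{Friedman}. Let $\mcl=\partial_{xx}+a(x)\partial_x+b(x)$, where $a$ and $b$ are real and bounded together with all their derivatives. Then $e^{\mcl t}$ has a nonnegative kernel $K$, and
\begin{align*}
|\partial_x^jK(t,x,y)|\le Ct^{-(j+1)/2}e^{-(x-y)^2/(Ct)},\qquad j=0,1,2,\quad 0<t\le2.
\end{align*}
Since $\rho(x)\le Ce^{|x-y|}\rho(y)$, Young's inequality gives
\begin{align}
\|\rho^n\partial_x^je^{\mcl t}f\|_\ell\le Ct^{-\frac j2-\frac12(\frac1p-\frac1\ell)}\|\rho^nf\|_p,\qquad 0<t\le2, \label{e: small time}
\end{align}
for $j,n\in\{0,1\}$ and $1\le p\le\ell\le\infty$. Solutions with compactly supported data have Gaussian tails, which justifies the integrations by parts below. Differentiating the equation $f_t=\mcl_\phi f$ also gives
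\begin{align}
\partial_xe^{\mcl_\phi t}f=e^{(\mcl_\phi+\beta')t}f_x,\qquad f\in W^{1,\infty}(\R). \label{e: commute}
\end{align}

By \eqref{e: divergence}, the adjoint of $\mcl_\phi$ in $L^2(\mu\,dx)$ is the operator $\mcl_\phi^\dagger=\partial_{xx}+(\beta-2/\mu)\partial_x$, which satisfies
\begin{align}
\mu\,\mcl_\phi^\dagger f=(\mu f_x)_x-f_x. \label{e: adjoint}
\end{align}

\begin{lemma}\label{l: dissipation}
Let $V\in\{0,\,2q_*^2,\,-\beta'\}$, and let $\mcl$ be $\mcl_\phi-V$ or $\mcl_\phi^\dagger-V$. For real $f_0\in C_c^\infty(\R)$, the solution $f=e^{\mcl t}f_0$ satisfies
\begin{align*}
\frac{d}{dt}\int\mu f^2=-2\int\mu\,(f_x^2+Vf^2)\le0,\qquad \|\rho^2f(t)\|_1\le C\|\rho^2f_0\|_1.
\end{align*}
If $\mcl=\mcl_\phi$, then also $\|\rho f(t)\|_1\le C\|\rho f_0\|_1$.
\end{lemma}

\begin{proof}
Note that $V\ge0$. For the identity, multiply \eqref{e: divergence} or \eqref{e: adjoint} by $f$, integrate, and use $\int ff_x=0$. Next, $|f|\le g:=e^{\mcl t}|f_0|$, and $\frac{d}{dt}\int\mu g=-\int\mu Vg\le0$ because the right-hand sides of \eqref{e: divergence} and \eqref{e: adjoint} are derivatives. If $\mcl=\mcl_\phi$, then $\int\nu g$ is constant for the same reason. It remains to recall that $\mu\asymp\rho^2$ and $\nu\asymp\rho$.
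\end{proof}

We shall combine this with the elementary implication, valid for positive $y$, $M$ and $\alpha$,
\begin{align}
y'\le-cM^{-2/\alpha}y^{1+1/\alpha}\ \text{ for } t>0\quad\Longrightarrow\quad y(t)\le CM^2t^{-\alpha}, \label{e: ODE}
\end{align}
which follows by integrating $(y^{-1/\alpha})'\ge cM^{-2/\alpha}/\alpha$. In the next two proofs, the estimates in terms of weighted $L^1$ norms are derived for $f\in C_c^\infty(\R)$ and extend by density.

\subsection{Large time estimates on $e^{\mcl_ut}$}

\begin{prop}\label{p: amplitude}
There exists $C>0$ such that for $j=0,1$ and all $t>0$,
\begin{align}
\|\partial_x^je^{\mcl_ut}f\|_Y&\le C\tau(t)^{-j/2}(1+t)^{-3/4}\|f\|_X, \label{e: u Y}\\
\|\partial_x^je^{\mcl_ut}f\|_\infty&\le C\tau(t)^{-j/2}(1+t)^{-3/2}\|f\|_X. \label{e: u infty}
\end{align}
\end{prop}

\begin{proof}
Let $y(t)=\int\mu\,(e^{\mcl_ut}f)^2$ and $M=\|\rho^2f\|_1$. Lemma \ref{l: dissipation} with $V=2q_*^2$ and \eqref{e: Nash 3} give $y'\le-cM^{-4/3}y^{5/3}$. By \eqref{e: ODE}, $e^{\mcl_ut}$ therefore maps $L^1(\mu\,dx)$ to $L^2(\mu\,dx)$ with norm at most $Ct^{-3/4}$. The same argument applies to the adjoint semigroup, generated by $\mcl_\phi^\dagger-2q_*^2$. By duality, $e^{\mcl_ut}$ also maps $L^2(\mu\,dx)$ to $L^\infty$ with norm at most $Ct^{-3/4}$. Composing the two bounds at time $t/2$, we obtain
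\begin{align*}
\|\rho e^{\mcl_ut}f\|_2\le CMt^{-3/4},\qquad \|e^{\mcl_ut}f\|_\infty\le CMt^{-3/2}.
\end{align*}
For $t\ge2$, we use these estimates at time $t-1$ and then \eqref{e: small time} for one unit of time. For $t\le2$, \eqref{e: small time} with $p=\ell$ suffices.
\end{proof}

\subsection{Large time estimates on $e^{\mcl_\phi t}$}

\begin{prop}\label{p: phase}
There exists $C>0$ such that for all $t>0$,
\begin{align}
\|\rho e^{\mcl_\phi t}f\|_\infty&\le C(1+t)^{-1/2}\|f\|_Z, \label{e: phi infty}\\
\|\partial_xe^{\mcl_\phi t}f\|_Y&\le C\tau(t)^{-1/2}(1+t)^{-3/4}\|f\|_Z, \label{e: phi Y}\\
\|\partial_xe^{\mcl_\phi t}f\|_Y&\le C\tau(t)^{-1/4}(1+t)^{-3/4}\|\rho f\|_{L^1\cap W^{1,\infty}}. \label{e: phi data}
\end{align}
\end{prop}

\begin{proof}
Let $y(t)=\int\mu\,(e^{\mcl_\phi t}f)^2$, $z(t)=\int\mu\,(\partial_xe^{\mcl_\phi t}f)^2$ and $M=\|\rho f\|_1$. Lemma \ref{l: dissipation} with $V=0$ and \eqref{e: Nash 1} give $y'=-2z\le-cM^{-4}y^3$, so $y\le CM^2t^{-1/2}$. By \eqref{e: commute} and Lemma \ref{l: dissipation} with $V=-\beta'$, the function $z$ is nonincreasing. Hence
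\begin{align*}
t\,z(t)\le2\int_{t/2}^tz(s)\,ds\le y(t/2),\qquad\text{so that}\qquad z(t)\le CM^2t^{-3/2}.
\end{align*}
For $t\ge2$, \eqref{e: phi infty} now follows from \eqref{e: Strauss}. Estimates \eqref{e: phi Y} and \eqref{e: phi data} follow from the bound on $z(t-1)$ by applying \eqref{e: small time} to $e^{\mcl_\phi+\beta'}$.

For $t\le2$, \eqref{e: phi infty} and \eqref{e: phi Y} follow from \eqref{e: small time}. To obtain \eqref{e: phi data}, we interpolate between
\begin{align}
\|\rho\partial_xe^{\mcl_\phi t}f\|_1\le Ct^{-1/2}\|\rho f\|_1\qquad\text{and}\qquad\|\rho\partial_xe^{\mcl_\phi t}f\|_\infty\le C\|\rho f_x\|_\infty, \label{e: Lipschitz}
\end{align}
both of which follow from \eqref{e: small time} and \eqref{e: commute}.
\end{proof}

\section{Nonlinear stability --- proof of Theorem \ref{t: main}}\label{s: nonlinear}

The factor $\rho^{-1}\omega q_*$ and its reciprocal belong to $W^{1,\infty}(\R)$, by \eqref{e: front} and Lemma \ref{l: front}. Hence $u_0=r_0/q_*$ satisfies $\|u_0\|_X\le C\eps$, and it suffices to prove \eqref{e: amplitude} with $u$ in place of $\rho^{-1}\omega r$.

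The nonlinearities involve $\phi$ only through $k=\phi_x$. We therefore solve for $U=(u,k)$, in the Banach space of pairs for which $u$, $u_x$ and $k$ are continuous on $\R\times(0,\infty)$ and
\begin{align*}
\Theta(U)=\sup_{t>0}\,(1+t)^{3/4}\left[\|u(t)\|_Y+\tau(t)^{1/2}\|u_x(t)\|_Y+\tau(t)^{1/4}\|k(t)\|_Y\right]<\infty.
\end{align*}
Given $U$, we evaluate $N_1$ and $N_2$ with $k$ in place of $\phi_x$, and define $\Phi(U)=(v,\phi_x)$ by
\begin{align}
v(t)=e^{\mcl_ut}u_0+\int_0^te^{\mcl_u(t-s)}N_1(s)\,ds,\qquad \phi(t)=e^{\mcl_\phi t}\phi_0+\int_0^te^{\mcl_\phi(t-s)}N_2(s)\,ds. \label{e: Duhamel}
\end{align}
All time integrals are handled by the following estimate.

\begin{lemma}\label{l: integral}
For $j\in\{0,1\}$ and $0\le\alpha\le3/2$, there exists $C>0$ such that for all $t>0$,
\begin{align*}
\int_0^t\frac{\tau(t-s)^{-j/2}}{(1+t-s)^{\alpha}}\,\frac{\tau(s)^{-3/4}}{(1+s)^{3/2}}\,ds\le C\,\frac{\tau(t)^{1/4-j/2}}{(1+t)^{\alpha}}.
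\end{align*}
\end{lemma}

\begin{proof}
For $t\le2$, compare with $\int_0^t(t-s)^{-j/2}s^{-3/4}ds=Ct^{1/4-j/2}$. Let $t\ge2$. For $s\le t/2$, the integrand is at most $Ct^{-\alpha}\tau(s)^{-3/4}(1+s)^{-3/2}$. For $s\ge t/2$, exchanging the exponents $\alpha$ and $3/2$ can only increase it, so it is at most $Ct^{-\alpha}\tau(t-s)^{-j/2}(1+t-s)^{-3/2}$. Both bounds integrate to at most $Ct^{-\alpha}$.
\end{proof}

\begin{prop}\label{p: contraction}
There exist positive constants $\delta$, $C_1$ and $C_2$ such that $\Theta(\Phi(0))\le C_1\eps$ and
\begin{align}
\Theta\big(\Phi(U)-\Phi(\tilde U)\big)\le C_2\big(\Theta(U)+\Theta(\tilde U)\big)\,\Theta(U-\tilde U) \label{e: contraction}
\end{align}
whenever $\Theta(U),\Theta(\tilde U)\le\delta$.
\end{prop}

\begin{proof}
The first estimate follows from \eqref{e: u Y} and \eqref{e: phi data}. Choose $\delta$ so that $\Theta(U)\le\delta$ implies $|u|\le1/2$. Each term of $N=(N_1,N_2)$ is one of the products $u^2$, $k^2$, $u_xk$, multiplied by a coefficient that is bounded and Lipschitz in $u$, uniformly in $x$. By \eqref{e: product},
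\begin{align}
\|N(U)(s)-N(\tilde U)(s)\|_X\le C\,\frac{\tau(s)^{-3/4}}{(1+s)^{3/2}}\,\big(\Theta(U)+\Theta(\tilde U)\big)\,\Theta(U-\tilde U). \label{e: N}
\end{align}
Insert this into \eqref{e: Duhamel}, and apply \eqref{e: u Y}, \eqref{e: phi Y} and Lemma \ref{l: integral} with $\alpha=3/4$. The result is \eqref{e: contraction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: main}]
\emph{Existence.} For small $\eps_0$, Proposition \ref{p: contraction} shows that $\Phi$ is a contraction of the ball $\Theta(U)\le2C_1\eps$. Its fixed point gives a global mild solution $(u,\phi)$ of \eqref{e: u}--\eqref{e: phi} with $|u|\le1/2$. By parabolic regularity it is classical for $t>0$. Thus $A=q_*(1+u)e^{i\phi}$ is a bounded solution of \eqref{e: GL} that attains the initial data in $L^2_{\mathrm{loc}}$, and such solutions are unique.

\emph{Decay.} By \eqref{e: N} with $\tilde U=0$, we have $\|N(s)\|_X\le C\eps^2\tau(s)^{-3/4}(1+s)^{-3/2}$. We insert this into \eqref{e: Duhamel} once more, now using \eqref{e: u infty} and \eqref{e: phi infty}. Lemma \ref{l: integral} with $\alpha=3/2$ and $\alpha=1/2$ gives
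\begin{align*}
\|u(t)\|_\infty+\tau(t)^{1/2}\|u_x(t)\|_\infty\le C\eps(1+t)^{-3/2},\qquad \|\rho\phi(t)\|_\infty\le C\eps(1+t)^{-1/2}.
\end{align*}
The first estimate is \eqref{e: amplitude}. The bound on $\Theta(U)$ also gives
\begin{align*}
g(t):=\|\rho\phi_x(t)\|_\infty\le C\eps\,\tau(t)^{-1/4}(1+t)^{-3/4}.
\end{align*}
Since $|\rho'|\le C\rho$, this proves \eqref{e: phase} for $t\ge1$.

\emph{Small times.} Let $t\le1$. Since $\|\rho N_2(s)\|_\infty\le C\eps s^{-1/2}g(s)$, estimates \eqref{e: Lipschitz} and \eqref{e: small time} give
\begin{align*}
g(t)\le C_3\eps+C_3\eps\int_0^t(t-s)^{-1/2}s^{-1/2}g(s)\,ds.
\end{align*}
The integral operator on the right multiplies each of the functions $1$ and $t^{-1/4}$ by a constant, which is at most $1/2$ if $\eps_0$ is small. Iterating from $g\le C\eps t^{-1/4}$, we find $g\le2C_3\eps+2^{-n}C\eps t^{-1/4}$ for every $n$. Hence $g\le2C_3\eps$, which completes the proof of \eqref{e: phase}.

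Finally, suppose that $u_0\in W^{1,\infty}(\R)$. For $t\le1$, we now know that $|u_t-\mcl_\phi u|=|N_1-2q_*^2u|\le C\eps$. Duhamel's formula with \eqref{e: commute} and \eqref{e: small time} gives $\|u_x(t)\|_\infty\le C\|u_0'\|_\infty+C\eps$, which is the last assertion of the theorem.
\end{proof}

\section{Necessity of the weight --- proof of Theorem \ref{t: weight}}\label{s: weight}

Far ahead of the front, $e^xA$ almost solves the heat equation. Diffusion averages the values of $e^{i\phi_0}$, and therefore turns a bump in the phase into a loss of amplitude. We show that this loss is too large if $\gamma<1$.

\begin{proof}[Proof of Theorem \ref{t: weight}]
Fix a nonzero $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$, so small that $\phi_0=\ell^{-\gamma}\chi(\cdot-\ell)$ satisfies $\|\rho^\gamma\phi_0\|_{L^1\cap W^{1,\infty}}<\eps$ for all $\ell\ge2$. Suppose that the amplitude estimate holds for all these data. Then $W=A/q_*$ satisfies
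\begin{align}
\big|1-|W(x,t)|^2\big|\le C(1+t)^{-3/2}, \label{e: false}
\end{align}
where here and below all constants are independent of $\ell$. The function $G=e^x(A-q_*)=h(W-1)$ grows at most linearly in $x$ and solves
\begin{align*}
G_t=G_{xx}+q_*^2h\,(1-|W|^2W).
\end{align*}
The last term is bounded by $Ce^{-|x|}$, by \eqref{e: front} and \eqref{e: false}. We evaluate Duhamel's formula at $x=\ell$ and $t=\ell^{1+\gamma}$. Splitting the spatial integral at $|y|=\ell/2$ shows that this term contributes at most $Ct(e^{-\ell/2}+e^{-\ell^2/(16t)})$. Since $\gamma<1$, this is $\mathrm{O}(\ell^{-n})$ for every $n$, and so
\begin{align*}
W(\ell,t)-1=\frac{1}{\sqrt{4\pi t}}\int_{\ell-1}^{\ell+1}e^{-(\ell-y)^2/(4t)}\,\frac{h(y)}{h(\ell)}\,\big(e^{i\phi_0(y)}-1\big)\,dy+\mathrm{O}(\ell^{-n}).
\end{align*}
The first two factors in the integrand are comparable to $1$, and $1-\cos\phi_0\ge\phi_0^2/4$. For large $\ell$, we conclude that $\Re(1-W)\ge ct^{-1/2}\ell^{-2\gamma}$ and $|1-W|\le Ct^{-1/2}\ell^{-\gamma}$ at $(\ell,t)$. Therefore
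\begin{align*}
1-|W|^2=2\,\Re(1-W)-|1-W|^2\ge ct^{-1/2}\ell^{-2\gamma}=c\,\ell^{1-\gamma}t^{-3/2}
\end{align*}
at this point, which contradicts \eqref{e: false} as $\ell\to\infty$.
\end{proof}

\end{document}
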